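# Convergence through shocks of a filtered stochastic Galerkin method for shallow water equations and general hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperbolicity of a stochastic Galerkin system does not tell whether its solutions approach the correct limit once shocks form. We prove convergence through shocks for every strictly hyperbolic system in one space dimension with random data of small total variation. The method uses polynomials of degree $N$, a viscosity $\varepsilon$ and an exponential filter. It suffices that $N$ exceed $1/\varepsilon$ by an arbitrarily small power, and no polynomial of degree $o(1/\varepsilon)$ can resolve the viscous solution. For genuinely nonlinear systems the $L^1$ error is $O(N^{-1/2+\kappa})$ for any $\kappa>0$. The shallow water formulation of Dai, Epshteyn and Narayan remains hyperbolic without a limiter, also over a random bottom. The proof rests on two estimates for viscous systems: uniform stability of primitives in the maximum norm, and nearly optimal bounds on all parametric derivatives.

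**Key Words:** stochastic Galerkin method, shallow water equations, hyperbolic systems of conservation laws, vanishing viscosity, spectral filter.

**AMS subject classifications:** 35L65, 35B35, 35R60, 65M12, 65M70

## 1 Introduction

The shallow water equations (SWE) for the height $h$ and discharge $q$ over a bottom $B$ read

$$h_t+q_x=0,\qquad q_t+\Big(\frac{q^2}{h}+\frac g2h^2\Big)_x=-ghB_x. \tag{1.1}$$

For a flat bottom they are an instance of a strictly hyperbolic system

$$u_t+f(u)_x=0,\qquad u\in\mathbb R^n. \tag{1.2}$$

We consider data depending on a random vector $\xi$. Sampling methods solve one deterministic problem per sample and inherit their theory from the deterministic solver [13]. The stochastic Galerkin (SG) method instead evolves a polynomial chaos expansion (PCE) in $\xi$. This couples all realizations, and the deterministic theory no longer applies.

Much work on SG methods addresses the possible loss of hyperbolicity [5]. Remedies include entropy variables [14], limiters [15] and associative truncated products [12]. For the SWE, Dai, Epshteyn and Narayan [3] found a conservative formulation that is hyperbolic whenever the Galerkin matrix of the height is positive definite. They later equipped it with an entropy [4]. Filters that damp oscillations in $\xi$ were studied by Kusch, McClarren and Frank [11].

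Less is known about convergence. Spectral accuracy holds for smooth solutions of Burgers' equation [5], and there are a posteriori bounds for scalar laws [8]. To our knowledge, no convergence theorem beyond shock formation is available for a nonlinear system with a genuinely coupled SG discretization. The obstacle is that shocks are stable in $L^1_x$, one realization at a time, whereas the Galerkin projection mixes realizations and is controlled in a Hilbert norm.

In this work we prove such a theorem for every strictly hyperbolic system (Theorem 2.1). It does not require the SG system to be hyperbolic. The proof has three steps.

1. Primitives of perturbations are stable in the maximum norm, uniformly in time and viscosity (Theorem 3.6).
2. The viscous solution satisfies $|\partial_\xi^ku^\varepsilon|\le C\varepsilon^{-k-\eta}$ for all $k$ and $\eta>0$, through all wave interactions (Theorem 4.2).
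3. Interpolating the first estimate with $L^1$ stability gives stability in a Hilbert norm, up to a logarithm. The filter transfers it to the SG system (Lemmas 4.3 and 5.1).

Our main external input is the theory of Bianchini and Bressan [1]. Primitives are a classical tool for a single viscous shock [9]. Our norms are modeled on those of BMO martingales [10] and on the adjoint method of Evans [7]. The filter is of Tadmor's spectral viscosity type [16], applied in $\xi$.

The results are asymptotic and keep $x$ and $t$ continuous. We make no claim about large data, the unfiltered method, or the fully discrete scheme of [3].

The paper is arranged as follows. Section 2 states the method and the main theorem. Sections 3 and 4 establish stability and parametric regularity. Section 5 proves convergence and hyperbolicity, and Section 6 adds a random bottom.

## 2 Modeling Stochastic Hyperbolic Systems

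### 2.1 Stochastic modeling of the data

Let $f$ be smooth near the ball $|u-u^*|\le r_0$. Assume that on this ball $A=Df$ has distinct real eigenvalues $\lambda_i$, with smooth dual bases $r_i,l_i$ of right and left eigenvectors. For the SWE we take $u=(h,q)$ and $r_0\le h^*/2$.

Let $\xi$ have a density $\rho$ on $\Gamma=[-1,1]^d$. We assume that for all $\xi,\xi'\in\Gamma$,

$$|u_0-u^*|\le\delta,\qquad \mathrm{TV}\,u_0(\cdot,\xi)\le\delta,\qquad \|u_0(\cdot,\xi)-u_0(\cdot,\xi')\|_{L^1}\le L_0|\xi-\xi'|. \tag{2.1}$$

Thus jumps may have random positions, and $L_0$ need not be small.

Extend $u_0$ to $\xi\in\mathbb R^d$ by the nearest-point projection onto $\Gamma$. Let $u_0^\varepsilon$ be its convolution in $(x,\xi)$ with a standard mollifier of width $\varepsilon$, and let $u^\varepsilon$ solve

$$u^\varepsilon_t+f(u^\varepsilon)_x=\varepsilon u^\varepsilon_{xx},\qquad u^\varepsilon(0)=u_0^\varepsilon. \tag{2.2}$$

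The *entropy solution* $u$ of (1.2) is the vanishing viscosity solution of [1] with datum $u_0(\cdot,\xi)$.

### 2.2 Polynomial chaos expansions

Let $P_N$ be the polynomials in $\xi$ of total degree at most $N$. Denote by $\Pi_k$ the $L^2_\rho$-orthogonal projection onto $P_k\ominus P_{k-1}$, and put $\mathcal G_N=\sum_{k\le N}\Pi_k$. We assume that for some $a$,

$$\max_\Gamma|y|\le CN^a\|y\|_\rho,\qquad y\in P_N. \tag{2.3}$$

This holds for every product of Beta densities. We call a quantity *negligible* if it is $O(N^{-m})$ for every $m$.

### 2.3 Filtered stochastic Galerkin formulation

Fix $0<\kappa<1/2$, and let $\mathcal O_N=\{U\in P_N^n:\max_\Gamma|U-u^*|<r_0\}$. A family of smooth maps $F_N:\mathcal O_N\to P_N^n$ is an *admissible flux* if:

- **(F1)** $F_N(U)=f(U)$ when $U$ is independent of $\xi$.
- **(F2)** $DF_N$ and $D^2F_N$ are bounded by $CN^a$ in $L^2_\rho$, after increasing $a$ if necessary.
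- **(F3)** $\|DF_N(U)Y-A(U)Y\|_\rho/\|Y\|_\rho$ is negligible, uniformly for $\deg U\le N^{1-\kappa}$ and $\deg Y\le N/2$.

Lemma A.2 shows that the standard flux $F_N=\mathcal G_Nf$ is admissible. So is the SWE flux of [3],

$$F_N(h,q)=\Big(q,\ \mathcal G_N\big[q\tilde v+\tfrac g2h^2\big]\Big),\qquad \tilde v=\mathcal P(h)^{-1}q, \tag{2.4}$$

where $\mathcal P(h)y=\mathcal G_N[hy]$ for $y\in P_N$.

The filtered SG system is

$$\partial_tu_N+\partial_xF_N(u_N)=\varepsilon\,\partial_{xx}u_N-\sum_{k\le N}\Big(\frac{k}{N^{1-\kappa}}\Big)^{2s}\Pi_ku_N,\qquad u_N(0)=\mathcal G_Nu_0^\varepsilon. \tag{2.5}$$

The last term is the exponential filter of order $2s$ in continuous time. It does not act on the mean, whose equation remains conservative.

**Theorem 2.1.** *There is $\delta>0$, depending only on $f$ and its ball, with the following property. Assume (2.1) and (2.3), and let $F_N$ be admissible. Fix $T>0$, $p\ge a+4$ and $s\ge(p+a+5)/\kappa$. Then for all sufficiently large $N$ and all $\varepsilon$ with*

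$$N^{-1+2\kappa}\le\varepsilon\le1,$$

*the system (2.5) has a unique solution on $[0,T]$ with values in $\mathcal O_N$, and*

$$\sup_{t\le T,\;x\in\mathbb R,\;\xi\in\Gamma}|u_N-u^\varepsilon|\le N^{-p}. \tag{2.6}$$

**Corollary 2.2.** *In this setting, let $I$ be a bounded interval and set $\mathrm{err}_N=\sup_{t\le T,\,\xi\in\Gamma}\|u_N-u\|_{L^1(I)}$.*

1. *If $\varepsilon\to0$, then $\mathrm{err}_N\to0$.*
2. *If all fields are genuinely nonlinear, as for the SWE, and $\varepsilon=N^{-1+2\kappa}$, then $\mathrm{err}_N\le CN^{-1/2+\kappa}\log N$.*
3. *For the flux (2.4), $\mathcal P(h_N)\ge h^*/2$ on $[0,T]\times\mathbb R$. Hence the SG shallow water system stays hyperbolic.*

Both statements are proved in Section 5.

**Remark 2.3.** The relation between $N$ and $\varepsilon$ is optimal for (2.6) up to $\kappa$. For an initial shock at $x=\xi_1$, the function $u_0^\varepsilon(0,\cdot)$ changes by a fixed amount over a $\xi_1$-interval of length $O(\varepsilon)$. By Bernstein's inequality, no polynomial of degree $o(1/\varepsilon)$ approximates it uniformly. We do not claim that the rate in Corollary 2.2 is optimal.

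## 3 Stability of the Viscous System

From now on we divide $t$ and $x$ by $\varepsilon$ and write $u$ for $u^\varepsilon$. We assume $T\ge2$ and set $\tau=T/\varepsilon$, $\zeta=\xi/\varepsilon$. Then

$$u_t+A(u)u_x=u_{xx}\quad\text{on }[0,\tau]\times\mathbb R, \tag{3.1}$$

$$\|u(0)-u^*\|_\infty+\|u_x(0)\|_{L^1\cap L^\infty}\lesssim\delta,\qquad\|\partial_\zeta^ku(0)\|_{L^1\cap L^\infty}\lesssim1\quad(k\ge1).$$

Implied constants never depend on $\tau$, $\zeta$ or $N$. In this section they depend only on $f$ and its ball. For fixed $\tau$, parabolic theory makes $u$ smooth with bounded derivatives in $(t,x,\zeta)$, so all norms below are finite. Define

$$E=\partial_t+A(u)\partial_x-\partial_{xx},\qquad L_i=\partial_t+\lambda_i(u)\partial_x-\partial_{xx}.$$

The linearization of (3.1) is

$$Ez+(DA(u)z)\,u_x=0. \tag{3.2}$$

We use the following result, which does not require $A$ to be a Jacobian.

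**Theorem 3.1** (Bianchini and Bressan [1, Theorem 1 and Section 11]). *There are constants $\hat t$ and $C$ such that, for small $\delta$, the solution $u$ is global, $\mathrm{TV}\,u(t)\le C\delta$, and every solution of (3.2) satisfies $\|z(t)\|_{L^1}\le C\|z(0)\|_{L^1}$. For $t\ge\hat t$ one can write $z=\sum_k\alpha_k\hat r_k$, where*

$$\partial_t\alpha_k+(\tilde\lambda_k\alpha_k)_x-\partial_{xx}\alpha_k=\sigma_k,\qquad|\hat r_k-r_k(u)|+|\tilde\lambda_k-\lambda_k(u)|\le C|u_x|, \tag{3.3}$$

$$\|\alpha_k(\hat t)\|_{L^1}+\int_{\hat t}^\infty\|\sigma_k(t)\|_{L^1}\,dt\le C\|z(0)\|_{L^1}.$$

Duhamel's formula with the heat kernel, on short time intervals, gives

$$\|Z_x\|_\infty\lesssim\|Z_x(0)\|_\infty+\|Z\|_\infty+\|EZ\|_\infty. \tag{3.4}$$

Since $E(u-u^*)=0$, we have $\|u-u^*\|_\infty+\|u_x\|_\infty\lesssim\delta$.

### 3.1 Norms along characteristics

Let $L_i^{-1}w$ be the bounded solution of $L_iy=w$, $y(0)=0$. Define the norms

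$$[w]_i=\sup L_i^{-1}|w|,\qquad\langle w\rangle_i=[\,|w|^2]_i^{1/2},\qquad\langle w\rangle=\max_i\langle w\rangle_i.$$

Thus $[w]_i$ is the largest expected integral of $|w|$ along a backward $i$-characteristic with Brownian noise. Positivity of $L_i^{-1}$ gives

$$[ww']_i\le\langle w\rangle_i\langle w'\rangle_i,\qquad[w]_i\le\tau\|w\|_\infty.$$

**Lemma 3.2.** *(a) One has $\|y\|_\infty\le\|y(0)\|_\infty+[L_iy]_i$ and $\langle y_x\rangle_i^2\lesssim\|y\|_\infty(\|y\|_\infty+[L_iy]_i)$.*

*(b) Let $u^\theta$ be a smooth family of solutions, with associated norms $[\cdot]_i^\theta$ and $\langle\cdot\rangle_i^\theta$. If $\langle\partial_\theta u^\theta\rangle_i^\theta\le\Lambda$ for all $\theta$, then $[w]_i^\theta\le e^{C\Lambda|\theta-\theta'|}[w]_i^{\theta'}$.*

*Proof.* Part (a) follows from the maximum principle and the identity $2|y_x|^2=2y\cdot L_iy-L_i|y|^2$. For (b), let $y=(L_i^\theta)^{-1}|w|$. Then $L_i^\theta\partial_\theta y=-\partial_\theta\lambda_i(u^\theta)\,y_x$. By (a),

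$$|\partial_\theta y|\lesssim\Lambda\langle y_x\rangle_i^\theta\lesssim\Lambda[w]_i^\theta.$$

Gronwall's inequality completes the proof. ∎

Put $\|c\|_{\mathcal A_i}=\|c\|_\infty+[L_ic]_i$. Part (a) and the identity $L_i(cc')=cL_ic'+c'L_ic-2c_xc'_x$ give

$$\langle c_x\rangle_i\lesssim\|c\|_{\mathcal A_i},\qquad\|cc'\|_{\mathcal A_i}\lesssim\|c\|_{\mathcal A_i}\|c'\|_{\mathcal A_i}.$$

For vector functions we introduce the *strong norm*

$$\|z\|_V=\|z\|_\infty+\langle z\rangle+\max_{k\ne i}\,[l_kz]_i+\max_i\,[Ez]_i.$$

**Lemma 3.3.** *Every solution of (3.2) satisfies, for $k\neq i$,*

$$[l_kz]_i\lesssim\|z(0)\|_{L^1\cap L^\infty}+\langle u_x\rangle_i\langle z\rangle_i. \tag{3.5}$$

*Moreover $\|u_x\|_V\lesssim\delta$. For smooth $\varphi$, one has $\|\varphi(u)-\varphi(u^*)\|_{\mathcal A_i}\lesssim\delta$ and $|L_i\varphi(u)|\lesssim|u_x|$.*

*Proof.* On $[0,\hat t]$ we have $|z|\lesssim\|z(0)\|_\infty$, so this interval causes no difficulty. For $t\ge\hat t$ we have $l_kz=\alpha_k+O(|u_x||z|)$.

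Suppose $\lambda_k>\lambda_i$. Let $\bar\alpha\ge|\alpha_k|$ solve the equation in (3.3) with source $|\sigma_k|$ and datum $|\alpha_k(\hat t)|$. The function $P=\int_x^\infty\bar\alpha$ satisfies $0\le P\lesssim\|z(0)\|_{L^1}$ and

$$L_iP=(\tilde\lambda_k-\lambda_i)\bar\alpha+\int_x^\infty|\sigma_k|\gtrsim|\alpha_k|.$$

The maximum principle gives (3.5). If $\lambda_k<\lambda_i$, use $P=\int_{-\infty}^x\bar\alpha$ instead.

Now take $z=u_x$. Since $L_iu=\sum_{k\ne i}(\lambda_i-\lambda_k)(l_ku_x)r_k$, (3.5) gives $[L_iu]_i\lesssim\delta+\langle u_x\rangle_i^2$. Lemma 3.2(a), applied to $u-u^*$, yields

$$\langle u_x\rangle_i^2\lesssim\delta\big(\delta+\langle u_x\rangle_i^2\big).$$

Hence $\langle u_x\rangle_i\lesssim\delta$ and $[L_iu]_i\lesssim\delta$. The remaining claims follow from (3.5), from $|Eu_x|\lesssim|u_x|^2$, and from $L_i\varphi(u)=D\varphi\,L_iu-D^2\varphi(u_x,u_x)$. ∎

**Lemma 3.4.** *For every $z$, $\ \langle z_x\rangle+\|l_iz\|_{\mathcal A_i}\lesssim\|z\|_V$.*

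*Proof.* Insert $L_iz=Ez+(\lambda_i-A)z_x$ into the identity for $L_i|z|^2$. This gives

$$\langle z_x\rangle_i^2\lesssim\|z\|_\infty^2+\|z\|_\infty[Ez]_i+\langle z\rangle_i\langle z_x\rangle_i,$$

which bounds $\langle z_x\rangle$. For the second term, apply Lemma 3.3 to the identity

$$L_i(l_iz)=l_iEz+(L_il_i)z-2(l_i)_xz_x. \tag{3.6}$$

∎

### 3.2 Stability of primitives

Write $Z_i=l_i(u)Z$. The *weak norm*, which we will apply to primitives of perturbations, is

$$\|Z\|_X=\|Z\|_\infty+\|Z_x\|_\infty+\max_i\langle(Z_i)_x\rangle_i+\max_i\langle L_iZ_i\rangle.$$

For scalar sources $w$ and vector sources $F$ set

$$\|w\|_{Y_i}=\inf_\omega\big(\|\omega\|_\infty+\langle\omega_x\rangle_i+[w-L_i\omega]_i\big),$$

$$\|F\|_Y=\|F\|_\infty+\langle F\rangle+\max_i\|l_iF\|_{Y_i}.$$

Taking $\omega=0$ shows that $\|w\|_{Y_i}\le[w]_i$ and

$$\|F\|_Y\lesssim\tau\|F\|_\infty. \tag{3.7}$$

The next lemma is the key estimate. It requires the strong norm of all factors but one.

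**Lemma 3.5.** *Let $\beta(u)$ be a multilinear form depending smoothly on $u$, and let $m\ge1$. Then*

$$\|\beta(u)(z^1,\dots,z^m,W_x)\|_{Y_i}\lesssim\|z^1\|_V\cdots\|z^m\|_V\,\|W\|_X.$$

*For vector-valued $\beta$ the same bound holds in $Y$.*

*Proof.* The norms $\|\cdot\|_\infty$ and $\langle\cdot\rangle$ of the product are bounded directly. If $m\ge2$, its $[\cdot]_i$ norm is bounded by using $\langle\cdot\rangle_i$ on two of the $z^j$ and the maximum norm on the other factors.

Let $m=1$ and $z=z^1$. Expanding in eigenvectors,

$$\beta(u)(z,W_x)=\sum_j\beta_j(u)\,(l_iz)\,(W_j)_x+O\Big(\sum_{k\ne i}|l_kz||W_x|+|z||u_x||W|\Big).$$

The remainder has the required $[\cdot]_i$ bound. So does the term $j=i$, by the Cauchy–Schwarz inequality.

Fix $j\ne i$ and put $c=\beta_j(u)\,l_iz$ and $\gamma=\lambda_i(u)-\lambda_j(u)$. Since $\gamma$ is bounded away from zero, the equation

$$\gamma\chi-2\chi_x=c$$

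has a unique bounded solution $\chi$. With $\|c\|_*=\|c\|_{\mathcal A_i}+\langle c\rangle_i$, we claim that

$$\|\chi\|_*\lesssim\|c\|_*\lesssim\|z\|_V. \tag{3.8}$$

The second inequality follows from Lemmas 3.3 and 3.4. For the first, let $T_\theta$ denote translation by $\theta$ in $x$. Lemma 3.2(b), applied to the family $T_\theta u$, gives $[T_\theta w]_i\le e^{C\delta|\theta|}[w]_i$. Moreover,

$$L_iT_\theta c=T_\theta L_ic+(\lambda_i-T_\theta\lambda_i)\,T_\theta c_x,\qquad\langle\lambda_i-T_\theta\lambda_i\rangle_i\lesssim\delta|\theta|e^{C\delta|\theta|}.$$

Hence $\|T_\theta c\|_*\lesssim e^{C'\delta|\theta|}\|c\|_*$.

Let $\gamma^*$ be the value of $\gamma$ at $u^*$. The operator $(\gamma^*-2\partial_x)^{-1}$ is a convolution with kernel bounded by $e^{-|\gamma^*||\theta|/2}$. For small $\delta$ it is therefore bounded in $\|\cdot\|_*$. Multiplication by $\gamma-\gamma^*$ has norm $O(\delta)$. Thus (3.8) follows from

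$$\chi=(\gamma^*-2\partial_x)^{-1}\big(c-(\gamma-\gamma^*)\chi\big).$$

Finally take $\omega=\chi W_j$. Since $L_iW_j=L_jW_j+\gamma(W_j)_x$, the equation for $\chi$ gives

$$c\,(W_j)_x-L_i\omega=-(L_i\chi)W_j-\chi L_jW_j.$$

The right side has $[\cdot]_i$ norm at most $[L_i\chi]_i\|W_j\|_\infty+\langle\chi\rangle_i\langle L_jW_j\rangle_i$. Also,

$$\|\omega\|_\infty+\langle\omega_x\rangle_i\lesssim\big(\|\chi\|_\infty+\langle\chi_x\rangle_i+\langle\chi\rangle_i\big)\big(\|W\|_\infty+\|W_x\|_\infty\big).$$

By (3.8), both quantities are $\lesssim\|z\|_V\|W\|_X$. ∎

**Theorem 3.6.** *For small $\delta$, uniformly in $\tau$,*

$$\|Z\|_X\lesssim\|Z(0)\|_{W^{1,\infty}}+\|EZ\|_Y.$$

*Proof.* Use (3.6) with $Z$ in place of $z$. The term $(l_i)_xZ_x$ is bilinear in $(u_x,Z_x)$, so Lemmas 3.3 and 3.5 give

$$\|L_iZ_i\|_{Y_i}+\langle L_iZ_i\rangle\lesssim\|EZ\|_Y+\delta\|Z\|_X.$$

Apply Lemma 3.2(a) to $Z_i-\omega$ and take the infimum over $\omega$:

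$$\|Z_i\|_\infty+\langle(Z_i)_x\rangle_i\lesssim\|Z(0)\|_\infty+\|L_iZ_i\|_{Y_i}.$$

Add (3.4) and absorb the term $\delta\|Z\|_X$. ∎

The norms decrease when the time interval is restricted, so these estimates also hold on any $[t',\tau]$.

**Remark 3.7.** Apply Theorem 3.6 along the segment joining two small data whose difference is integrable, and let $\varepsilon\to0$. In the original variables, the two entropy solutions satisfy, for all $t$,

$$\sup_I\Big|\int_I(u-v)(t)\,dx\Big|\le C\sup_I\Big|\int_I(u-v)(0)\,dx\Big|,$$

where $I$ ranges over bounded intervals. For $n=1$ this follows from the comparison principle for Hamilton–Jacobi equations.

## 4 Regularity in the Stochastic Variable

Fix one coordinate of $\zeta$, and let a superscript $(k)$ denote $k$ derivatives in it. Write $z^{(k)}=u^{(k)}$ and $Z^{(k)}=\int_{-\infty}^xz^{(k)}$. Then

$$EZ^{(k)}=-F^{(k)},\qquad\|Z^{(k)}(0)\|_{W^{1,\infty}}\lesssim1. \tag{4.1}$$

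Here $F^{(1)}=0$. For $k\ge2$, $F^{(k)}$ is a linear combination of the terms

$$D^\ell f(u)\big(z^{(k_1)},\dots,z^{(k_\ell)}\big),\qquad\ell\ge2,\quad1\le k_1\le\dots\le k_\ell,\quad k_1+\dots+k_\ell=k. \tag{4.2}$$

### 4.1 Derivatives of the solution

**Lemma 4.1.** *One has $\|z^{(1)}\|_V+\|Z^{(1)}\|_X\lesssim1$. The norms $V$ at two values of $\zeta$ that differ by at most $1$ in the chosen coordinate are uniformly equivalent.*

*Proof.* Drop the superscript. Theorem 3.6 gives $\|Z\|_X\lesssim1$. Since $l_iz=(Z_i)_x-(l_i)_xZ$, we get $\|z\|_\infty+\langle l_iz\rangle_i\lesssim1$. By (3.5),

$$\langle z\rangle_i^2\lesssim1+\|z\|_\infty\sum_{k\ne i}[l_kz]_i\lesssim1+\delta\langle z\rangle_i.$$

So $\langle z\rangle\lesssim1$, and (3.5) and (3.2) bound the rest of $\|z\|_V$.

By Lemma 3.2(b), the norms $[\cdot]_i$ at the two parameter values are now equivalent. Integrating $z^{(1)}$ in $\zeta$ shows that the difference $w$ of the two solutions satisfies $\langle w\rangle\lesssim1$. For any function $y$, changing the parameter changes $l_ky$ by $O(|w||y|)$ and $Ey$ by $O(|w||y_x|)$. By Lemma 3.4, both changes have $[\cdot]_i$ norm $\lesssim\|y\|_V$. ∎

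**Theorem 4.2.** *For every $k\ge1$ and $\eta>0$,*

$$\|z^{(k)}\|_V+\|Z^{(k)}\|_X\le C_{k,\eta}\,\tau^\eta.$$

*In the original variables, $|\partial_{\xi_j}^ku^\varepsilon|\le C\varepsilon^{-k-\eta}$ on $[0,T]\times\mathbb R\times\Gamma$.*

*Proof.* Let $V_k$ and $X_k$ be the suprema of the two norms over $\zeta\in\Gamma/\varepsilon$. Fix $K\ge2$ and put

$$R=\max(1,V_K)^{1/(K-1)}.$$

Constants may depend on $K$.

*Step 1: interpolation.* Freeze the norm $V$ at one point. On a unit interval containing that point, Lemma 4.1 bounds $z^{(1)}$ by $C$ and its $(K-1)$-st derivative by $CR^{K-1}$ in this norm. Taylor's formula at $K-1$ points spaced $1/(2KR)$ apart gives the Landau–Kolmogorov bound

$$V_k\lesssim R^{k-1},\qquad1\le k\le K. \tag{4.3}$$

*Step 2: a gain in the weak norm.* We claim that

$$X_k\lesssim R^{k-1-\log_2k},\qquad1\le k\le K. \tag{4.4}$$

This holds for $k=1$. For $k\ge2$, apply Lemma 3.5 to (4.2) with $W=Z^{(k_\ell)}$, the factor of highest order. By (4.3) and induction, the $Y$ norm of this term is

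$$\lesssim R^{(k-k_\ell)-(\ell-1)}\,R^{k_\ell-1-\log_2k_\ell}.$$

Since $k_\ell\ge k/\ell$ and $\ell-1\ge\log_2\ell$, the total exponent is at most $k-1-\log_2k$. This last number is nonnegative, so Theorem 3.6 and (4.1) give (4.4).

*Step 3: return to the strong norm.* The first three terms of $\|z^{(K)}\|_V$ are $\lesssim\tau\|z^{(K)}\|_\infty\le\tau X_K$.

For the last term, differentiate (3.1) $K$ times. Then $Ez^{(K)}$ equals $-(DA(u)z^{(K)})u_x$ plus products of at least two lower derivatives $z^{(m)}$, of total order $K$. In each product, one $x$-derivative falls on one of these factors or appears as an extra factor $u_x$. Use $\langle\cdot\rangle_i$ on two factors, including the differentiated one, and the maximum norm on the others. Lemma 3.4 and (4.3) give

$$V_K\lesssim\tau X_K+R^{K-2}.$$

Together with (4.4), this reads

$$R^{K-1}\lesssim\tau R^{K-1-\log_2K}+R^{K-2}.$$

Hence $R\lesssim\tau^{1/\log_2K}$. Given $k$ and $\eta$, choose $K\ge k$ with $k\le\eta\log_2K$, and use (4.3) and (4.4). ∎

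### 4.2 The linearized solution operator

Let $S(t,t')$, for $t'\le t\le\tau$, be the solution operator of $y_t+(A(u)y)_x=y_{xx}$. This equation is (3.2) in conservative form.

**Lemma 4.3.** *There is a Hilbert norm on $L^2(\mathbb R)^n$, independent of $\zeta$, such that*

$$\|y\|_{L^2}\lesssim\|y\|_H\lesssim\sqrt\tau\,\|y\|_{L^2},\qquad\|S(t,t')\|_{H\to H}\lesssim\log\tau. \tag{4.5}$$

*For $k\ge1$ and smooth $\varphi$,*

$$\|\varphi(u)^{(k)}(t)\|_{L^2}+\|S^{(k)}(t,t')\|_{L^\infty\to L^2}\lesssim\tau^{5+3\log_2k}. \tag{4.6}$$

*Proof.* By mollification we may assume that data are smooth. For a bounded datum $y_0$, let $y^\circ$ be its evolution under the heat equation. Then

$$Sy_0=y^\circ+Q_x,\qquad EQ=-A(u)y^\circ,\quad Q(t')=0. \tag{4.7}$$

Theorem 3.6 and (3.7) give $\|Q\|_X\lesssim\tau\|y_0\|_\infty$.

Set $m_0=\lceil\log_2\tau\rceil$ and $\mu_m=2^{m-m_0}$ for $0\le m\le m_0$. Take a smooth Littlewood–Paley decomposition $\sum_m\Delta_m=I$. Here $\Delta_0$ carries the frequencies $\lesssim\mu_0$, $\Delta_{m_0}$ carries those $\gtrsim1$, and every other $\Delta_m$ carries those comparable to $\mu_m$. Let $\tilde\Delta_m$ be slightly wider multipliers with $\tilde\Delta_m\Delta_m=\Delta_m$. Define

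$$\|y\|_H^2=\sum_m\mu_m^{-1}\|\Delta_my\|_{L^2}^2.$$

We claim that

$$\|\Delta_mS\tilde\Delta_j\|_{L^1\to L^1}\lesssim1,\qquad\|\Delta_mS\tilde\Delta_j\|_{L^\infty\to L^\infty}\lesssim\mu_m/\mu_j.$$

The first bound is Theorem 3.1, started at time $t'$.

For the second, note that $\|\Delta_mQ_x\|_\infty\lesssim\mu_m\|Q\|_{W^{1,\infty}}$ for any $Q$. If $j=0$, the bound then follows from (4.7). If $j\ge1$, then $\tilde\Delta_jy$ has a primitive of $W^{1,\infty}$ norm $\lesssim\mu_j^{-1}\|y\|_\infty$. This primitive evolves by $EQ=0$, and Theorem 3.6 applies.

By the Riesz–Thorin theorem, the $L^2$ operator norm is $\lesssim(\mu_m/\mu_j)^{1/2}$. Thus all blocks of $S$ are uniformly bounded in $H$. There are $m_0+1$ rows and columns of blocks, which proves (4.5).

For $t-t'\le1$, the usual parabolic estimate gives $\|S(t,t')\partial_x\|_{L^2\to L^2}\lesssim(t-t')^{-1/2}$. With (4.5), this yields

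$$\int_0^t\|S(t,t')\partial_x\|_{L^2\to L^2}\,dt'\lesssim\tau^2. \tag{4.8}$$

The function $z^{(k)}$ solves the linearized equation with source $-\partial_xF^{(k)}$. In (4.2), put the factor of order $k_1\le k/2$ in $L^2$ and bound the others by Theorem 4.2. For $k\ge2$ we get

$$\sup_t\|z^{(k)}\|_{L^2}\lesssim\tau+\tau^3\max_{m\le k/2}\sup_t\|z^{(m)}\|_{L^2}.$$

Since $z^{(1)}$ is bounded in $L^1\cap L^\infty$, it follows that $\|z^{(k)}\|_{L^2}\lesssim\tau^{3\log_2k}$. The chain rule gives $\|\varphi(u)^{(k)}\|_{L^2}\lesssim\tau^{1+3\log_2k}$.

Finally, differentiate (4.7):

$$EQ^{(k)}=-A^{(k)}y^\circ-\sum_{m<k}\binom km A^{(k-m)}Q_x^{(m)}.$$

Lemma 3.5, Theorems 3.6 and 4.2, and induction give $\|Q^{(k)}\|_X\lesssim\tau^{1+\eta}\|y_0\|_\infty$ for every $\eta>0$. So $y=Sy_0$ satisfies $\|y^{(m)}\|_\infty\lesssim\tau^2\|y_0\|_\infty$ for all $m\ge0$.

For $k\ge1$, $y^{(k)}$ has zero datum and source $-\partial_x\sum_{m<k}\binom kmA^{(k-m)}y^{(m)}$. Put $A^{(k-m)}$ in $L^2$ and apply (4.8) to obtain (4.6). ∎

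## 5 Convergence and Hyperbolicity of the SG System

We keep the rescaled $t$ and $x$, and return to the variable $\xi$. Note that $\tau\lesssim N$. The filter becomes

$$D=\sum_kd_k\Pi_k,\qquad d_k=\varepsilon\,(k/N^{1-\kappa})^{2s}.$$

In this section $\|\cdot\|_2$ is the supremum in time of the $L^2(dx\,\rho\,d\xi)$ norm, and $\|\cdot\|_\infty$ is the supremum in all variables. Constants may depend on $s$.

Let $b=\lceil N^{1-3\kappa/2}\rceil$, and let $J=J_b$ be the bounded approximation operator onto $P_b$ from Lemma A.1. We have $b\varepsilon\ge N^{\kappa/2}$, while the exponent in (4.6) grows only logarithmically in $k$. Lemma A.1 with large $k$ therefore shows that:

- $u-Ju$ and $f(u)-Jf(u)$ are negligible in $\|\cdot\|_2$ and in $\|\cdot\|_\infty$;
- $S-JS$ is negligible as an operator from $L^\infty_x$ to $L^2_x$, uniformly in $t,t',\xi$.

We write $\mathrm{negl}$ for any negligible quantity.

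### 5.1 Stability of the filtered linearization

**Lemma 5.1.** *Suppose that $e$ takes values in $P_N^n$ and solves*

$$e_t+(A(u)e)_x-e_{xx}+De=\Psi_x+\Theta \tag{5.1}$$

*on an initial subinterval of $[0,\tau]$. Then, for large $N$,*

$$\|e\|_2\lesssim N^3\big(\|e(0)\|_2+\|\Psi\|_2+\|\Theta\|_2\big)+\mathrm{negl}\cdot\|e\|_\infty.$$

*Proof.* Let $\mathcal H=L^2_\rho(\Gamma;H)$. Split the degrees into windows by setting

$$\mathcal W_j=\sum_{jb\le k<(j+1)b}\Pi_k,\qquad\nu_j=d_{jb},\qquad\mathcal M=\max_j\sup_t\|\mathcal W_je(t)\|_{\mathcal H}.$$

Fix $j\le N/b$. Add $\nu_je$ to both sides of (5.1) and use Duhamel's formula for each $\xi$. By (4.5) and (4.8),

$$\mathcal W_je(t)=\mathcal W_j\int_0^te^{-\nu_j(t-t')}S(t,t')(\nu_j-D)e(t')\,dt'+\mathcal R_j,$$

where $\|\mathcal R_j\|_{\mathcal H}\lesssim\tau^{5/2}(\|e(0)\|_2+\|\Psi\|_2+\|\Theta\|_2)$.

By (2.3), $\|(\nu_j-D)e\|_\infty\lesssim N^ad_N\|e\|_\infty$. Hence replacing $S$ by $JS$ costs only $\mathrm{negl}\cdot\|e\|_\infty$.

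The operator $JS$ is a polynomial of degree at most $b$ in $\xi$. By orthogonality, $\mathcal W_j(JS)\mathcal W_m=0$ for $|j-m|\ge2$. Its norm on $\mathcal H$ is $\lesssim\log\tau$. The integral term with $JS$ is therefore $\lesssim\vartheta_j\,\mathcal M\log\tau$, where

$$\vartheta_j=\min(\tau,\nu_j^{-1})\max_{(j-1)b\le k<(j+2)b}|d_k-\nu_j|.$$

If $j\ge N^{\kappa/4}$, then $|d_k-\nu_j|\lesssim\nu_j/j$ in this range, so $\vartheta_j\lesssim N^{-\kappa/4}$. If $j<N^{\kappa/4}$, then $\vartheta_j\lesssim\tau d_{(j+2)b}\lesssim N^{-\kappa s/2}$.

Thus $\max_j\vartheta_j\log\tau\to0$, and the integral term can be absorbed into $\mathcal M$. The bound $\|e\|_2\lesssim\sqrt N\,\mathcal M$ finishes the proof. ∎

### 5.2 Proof of Theorem 2.1

Put $\bar u=Ju$. For small $\delta$ and large $N$ we have $|\bar u-u^*|<r_0/2$ and $\deg\bar u\le N^{1-\kappa}$. Also $\bar u_t+(Jf(u))_x=\bar u_{xx}$. The error $e=u_N-\bar u$ solves

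$$e_t-e_{xx}+De=-\Phi_x+\Theta,\qquad\Phi=F_N(\bar u+e)-Jf(u),\quad\Theta=-D\bar u. \tag{5.2}$$

This is (5.1) with $\Psi=A(u)e-\Phi$. The datum $e(0)=\mathcal G_N(u-Ju)(0)$ is negligible in both norms, by (2.3).

Let $u^\circ$ be the solution $u$ at $\xi=0$. The $L^1$ bound in Theorem 3.1 gives $\|\bar u-u^\circ\|_2\lesssim N$. Since $Du^\circ=0$,

$$\|\Theta\|_2\lesssim Nd_b\lesssim N^{1-\kappa s}. \tag{5.3}$$

Equation (5.2) is a semilinear parabolic system for finitely many PCE coefficients. It has a unique local solution in $L^2\cap L^\infty$, which continues as long as $\|e\|_\infty\le N^{-p}$. We work on the maximal interval where this bound holds, and improve it.

*The nonlinear remainder.* Write

$$\begin{aligned}-\Psi={}&\big[F_N(\bar u+e)-F_N(\bar u)-DF_N(\bar u)e\big]+\big[DF_N(\bar u)-A(\bar u)\big]e\\&+\big[A(\bar u)-A(u)\big]e+\big[F_N(\bar u)-f(\bar u)\big]+\big[f(\bar u)-Jf(u)\big].\end{aligned}$$

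Let $e^\sharp$ be the part of $e$ of degree greater than $N/2$. We bound the five terms in $\|\cdot\|_2$.

- By (F2), the first is $\lesssim N^{a-p}\|e\|_2$.
- By (F2) and (F3), the second is $\lesssim\mathrm{negl}\cdot\|e\|_2+N^a\|e^\sharp\|_2$.
- The third is $\mathrm{negl}\cdot\|e\|_2$, and the fifth is negligible.
- The fourth is negligible. Indeed, $F_N-f$ vanishes at $u^\circ$ by (F1), and (F3) applies along the segment from $u^\circ$ to $\bar u$.

Since $p\ge a+4$,

$$\|\Psi\|_2\lesssim N^{-4}\|e\|_2+N^a\|e^\sharp\|_2+\mathrm{negl}. \tag{5.4}$$

*The highest degrees.* On degrees greater than $N/2$ we have $D\ge d_\sharp$, with $d_\sharp\gtrsim N^{2\kappa s-1}$. Duhamel's formula for (5.2), with the heat kernel and $e^{-tD}$, gives

$$\|e^\sharp\|_2\lesssim\|e(0)\|_2+d_\sharp^{-1/2}\big(\|e\|_2+\|\Psi\|_2\big)+d_\sharp^{-1}\|\Theta\|_2. \tag{5.5}$$

Our choice of $s$ ensures $N^ad_\sharp^{-1/2}\lesssim N^{-4}$. So (5.4) becomes

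$$\|\Psi\|_2\lesssim N^{-4}\big(\|e\|_2+\|\Theta\|_2\big)+\mathrm{negl}.$$

Lemma 5.1 and (5.3) now give $\|e\|_2+\|\Psi\|_2\lesssim N^{4-\kappa s}$.

*The maximum norm.* Apply Duhamel's formula to (5.2) on $[\max(t-1,0),t]$. The operator $e^{-tD}$ is a contraction on $L^2_\rho$. The heat kernel and its $x$-derivative have $L^2$ norms $Ct^{-1/4}$ and $Ct^{-3/4}$, both integrable at zero. With (2.3),

$$\|e\|_\infty\lesssim N^a\big(\|e(0)\|_\infty+\|e\|_2+\|\Phi\|_2+\|\Theta\|_2\big)\lesssim N^{a+4-\kappa s}\le N^{-p-1}.$$

For large $N$ this strictly improves the assumed bound, so the solution exists on $[0,\tau]$. Since $u-\bar u$ is negligible, (2.6) follows. ∎

### 5.3 Proof of Corollary 2.2

Return to the original variables. By (2.1), $\|u_0^\varepsilon-u_0\|_{L^1}\lesssim\varepsilon$. By $L^1$ stability, $u^\varepsilon$ is within $O(\varepsilon)$ in $L^1$ of the viscous solution with datum $u_0$.

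By [1, Theorem 1], these viscous solutions converge to $u$ in $L^1_{\rm loc}$ and are equicontinuous in $(t,\xi)$ with values in $L^1$. The convergence is therefore uniform on $[0,T]\times\Gamma$, and (2.6) gives part 1.

For genuinely nonlinear systems with data of small variation, Bressan and Yang [2, Theorem 1] bound the $L^1$ distance between the viscous and entropy solutions by $C(1+t)\sqrt\varepsilon\,|\log\varepsilon|\,\mathrm{TV}\,u_0$. This gives part 2.

Finally, $u_N\in\mathcal O_N$ implies $h_N\ge h^*/2$ on $\Gamma$, so $\langle y,\mathcal P(h_N)y\rangle_\rho\ge\frac{h^*}2\|y\|_\rho^2$. By [3, Theorem 3.1], positive definiteness of $\mathcal P(h_N)$ implies hyperbolicity. This gives part 3. ∎

## 6 Stochastic Bottom Topography

Consider (1.1) with the bottom model of [3],

$$B(x,\xi)=B_0(x)+\sum_{m=1}^dB_m(x)\xi_m,\qquad B_m\in C_c^\infty(\mathbb R).$$

Let $B^\varepsilon$ solve $B^\varepsilon_t=\varepsilon B^\varepsilon_{xx}$ with datum $B$. We make three changes to the formulation:

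- Add $-ghB^\varepsilon_x$ to the right side of the momentum equation in (2.2), and $-g\,\mathcal G_N[h_NB^\varepsilon_x]$ in (2.5).
- Apply the filter to the surface $h_N+B^\varepsilon$ instead of $h_N$.
- Mollify the initial surface instead of the initial height.

With the flux (2.4), still water with a deterministic surface level is then preserved exactly, so the method is well-balanced for such states.

**Theorem 6.1.** *Assume $(q^*)^2\ne g(h^*)^3$, and let $r_0$ be small. For each $T$ there is $\delta>0$ with the following property. If (2.1) holds and $\mathrm{TV}\,B+\|B_{xx}\|_{L^1}\le\delta$ for all $\xi\in\Gamma$, then Theorem 2.1 and parts 1 and 3 of Corollary 2.2 hold for this method. The limit is the vanishing viscosity solution of (1.1).*

*Proof.* Write $B$ for $B^\varepsilon$ and regard $(h,q,B)$ as the state. Extend $f$ by a zero third component. The state solves (3.1) with $A=Df+gh\,\mathbf e_2\mathbf e_3^{T}$. The eigenvalues $q/h\pm\sqrt{gh}$ and $0$ are distinct. Thus Theorem 3.1 applies, and so do the lemmas and Theorem 3.6 of Section 3, which did not use conservation form. We list the changes in Sections 4 and 5.

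*Derivatives of the solution.* In rescaled variables, $B^{(k)}=0$ for $k\ge2$, and $|B^{(1)}|\lesssim\varepsilon$. Integration by parts gives

$$\Big|\int_{-\infty}^xW_xB_x\Big|\lesssim\varepsilon\delta\|W\|_\infty,\qquad\Big|\int_{-\infty}^xW_xB^{(1)}_x\Big|\lesssim\varepsilon\|W\|_\infty. \tag{6.1}$$

Equation (4.1) becomes

$$EZ^{(1)}=g\mathbf e_2\int_{-\infty}^x\big(h_xB^{(1)}-h^{(1)}B_x\big),$$

$$EZ^{(k)}=-F^{(k)}-g\mathbf e_2\int_{-\infty}^x\big(h^{(k)}B_x+kh^{(k-1)}B_x^{(1)}\big),\qquad k\ge2.$$

By (3.7) and (6.1), the term containing $h^{(k)}B_x$ has $Y$ norm $\lesssim T\delta\|Z^{(k)}\|_X$. It is absorbed in Theorem 3.6 when $T\delta$ is small.

The other new term contributes $O(1)$ for $k=1$ and $O(X_{k-1})$ for $k\ge2$. This is compatible with (4.4), whose exponent is nondecreasing on the positive integers. Hence Lemma 4.1 and Theorem 4.2 hold.

*The solution operator.* Restrict $S$ to perturbations $y=(y_h,y_q,0)$. They solve

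$$y_t+(Df(u)y)_x+gy_hB_x\mathbf e_2=y_{xx}.$$

The equations for primitives gain the source $-g\mathbf e_2\int_{-\infty}^xy_hB_x$. Its part involving $Q_x$ is absorbed by (6.1), as above. Its part involving $y^\circ$ is $O(\|y_0\|_\infty)$, like the source already present in (4.7). Differentiation in $\zeta$ adds only lower derivatives multiplied by $B_x^{(1)}$. These are controlled by (6.1) in $Y$, and by $\|B_x^{(1)}\|_{L^1\cap L^2}\lesssim1$ otherwise. So Lemma 4.3 holds.

*The error equation.* The left side of (5.1) gains the term $ge_hB_x\mathbf e_2$, which belongs to $S$. The source $\Theta$ gains $-(DB)\mathbf e_1$, which satisfies (5.3), and

$$g\mathbf e_2\Big[(I-\mathcal G_N)(e_hB_x)+J(hB_x)-\bar hB_x\Big].$$

Since $B$ is affine in $\xi$, this expression is $\lesssim\|e^\sharp\|_2+\mathrm{negl}$. It is absorbed by (5.5), exactly like the corresponding term in (5.4). In the two heat kernel estimates, $e_hB_x$ is an additional source of size $O(\|e\|_2)$, which changes neither conclusion.

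Finally, [1] gives convergence of the viscous solutions. Since $B^\varepsilon_x\to B_x$ in $L^1$, the limit is a weak solution of (1.1). ∎

## Appendix A: Polynomial Approximation and Admissible Fluxes

**Lemma A.1.** *For each $b\ge1$ there is a linear operator $J_b$ on $C(\Gamma)$, given by a scalar kernel, that maps into $P_b$, reproduces constants, and has norm at most $C_d$. For $y$ with values in any Banach space,*

$$\max_\Gamma\|y-J_by\|\le C_kb^{-k}\max_{j\le d,\ 1\le m\le k}\ \max_\Gamma\|\partial_{\xi_j}^my\|.$$

*If $U\in\mathcal O_N$ has degree at most $M\ge1$ and $\varphi$ is smooth near the ball, then $|\varphi(U)-J_b\varphi(U)|\le C_k(M/b)^k$.*

*Proof.* Substitute $\xi_j=\cos\theta_j$ and take the tensor product of de la Vallée Poussin means of degree at most $b/d$. Their kernels are bounded in $L^1$. Jackson's estimate [6] bounds the error by $C_kb^{-k}\max_j\|\partial_{\theta_j}^ky\|$, and the vector-valued case follows by duality. The chain rule gives the first claim. The second follows from Bernstein's inequality $|\partial_{\theta_j}^mU|\lesssim M^m$. ∎

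**Lemma A.2.** *The flux $\mathcal G_Nf$ and the flux (2.4) are admissible.*

*Proof.* Condition (F1) is immediate. On $\mathcal O_N$ we have $\|\mathcal P(h)^{-1}\|\le2/h^*$. The first two derivatives of either flux therefore consist of finitely many bounded operations and products of polynomials. So (2.3) gives (F2).

Let $U$ and $Y$ be as in (F3). By Lemma A.1, for any smooth $\varphi$,

$$\operatorname{dist}_\rho\big(\varphi(U)Y,\,P_N\big)\le\big\|\big(\varphi(U)-J_{\lfloor N/2\rfloor}\varphi(U)\big)Y\big\|_\rho\le\mathrm{negl}\cdot\|Y\|_\rho. \tag{A.1}$$

This proves (F3) for $\mathcal G_Nf$.

For (2.4), observe that $\mathcal P(h)^{-1}\mathcal G_N[hy]$ is the orthogonal projection of $y$ onto $P_N$ for the weight $h\rho$. It thus lies within $C\operatorname{dist}_\rho(y,P_N)$ of $y$. Taking $y=v=q/h$ shows that $\tilde v-v$ is negligible in $L^2_\rho$.

The derivative of $\tilde v$ in the direction $Y=(Y_h,Y_q)$ is $\mathcal P(h)^{-1}\mathcal G_N[Y_q-\tilde vY_h]$. By (2.3), replacing $\tilde v$ by $v$ here costs $\mathrm{negl}\cdot\|Y\|_\rho$. Now take $y=(Y_q-vY_h)/h$ and use (A.1). It follows that $D\tilde v\,Y$ is within $\mathrm{negl}\cdot\|Y\|_\rho$ of $Dv\,Y$. The product rule in (2.4) and one more use of (A.1) give (F3). ∎
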